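# SOFTNESS OF STRINGS: Does it survive at one loop?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gross and Mende predicted that string amplitudes decay exponentially at high energy and fixed angle, at every loop order. Beyond tree level this expression of the absence of an ultraviolet region has rested on saddle points and numerical evidence. We prove it, with the predicted exponent, for the complete one-loop four-graviton amplitude of type II string theory in the physical region. The bound covers the real part, the imaginary part and the coefficients of the double poles. The proof combines a lower bound on the area of the world sheet with a deformation of the Lorentzian integration contour, and needs no knowledge of saddle multiplicities. A matching lower bound on the amplitude is not proved.

## 1. History

Yoneya's overview [1] traces the absence of ultraviolet divergences in string theory to world-sheet conformal invariance. It proposes the space-time uncertainty relation $\Delta T\,\Delta X\gtrsim\ell_s^2$ as the underlying principle, while stressing that the relation is only qualitative and that the true observables are S-matrix elements. The natural test in the S-matrix is scattering at high energy and fixed angle, which tries to probe short times and short distances together [2].

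We set $\alpha'=4$ and write
$$
a=\sin^2\tfrac\theta2,\quad b=\cos^2\tfrac\theta2,\quad t=-as,\quad u=-bs,\qquad S(\theta)=-a\ln a-b\ln b . \tag{1.1}
$$
By Stirling's formula, the tree amplitude falls like $e^{-2sS}$ apart from its poles. Gross and Mende [4] found saddle points at genus $g$ with action $2sS/(g+1)$ and conjectured that they govern the amplitude. This conjecture is the input to the resummation of Mende and Ooguri [5] and to the test of the uncertainty relation in [2]. The table shows how the one-loop problem has developed.

| Period | Development |
|---|---|
| 1982 | Integral formula for the amplitude [3] |
| 1987–1988 | Saddle points and the prediction $e^{-sS}$ [4] |
| 1993–2013 | Definition of the divergent integral by continuation [6] and by a Lorentzian contour [7] |
| 2022–2025 | Unitarity cuts [8] and numerical evaluation at finite energy [9] |
| 2026 | Complex saddles with conjectured multiplicities [10], and classification of the leading saddles [11] |

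The closest work is that of Baccianti, Eberhardt and Mizera. Their numerical results [9] support the exponent $S$, but show that the Gross–Mende saddle alone gives the wrong asymptotics. In [10] they find infinitely many complex saddles of the same size and determine the multiplicities, conjecturally, from an ansatz and numerical data. Eberhardt and Mizera [11] show that branched covers and their twists exhaust the leading saddles. To our knowledge, no exponential bound on the integrated one-loop amplitude has been proved, with any positive exponent.

## 2. Problems of the saddle point argument

A list of saddles does not bound the integral. The contour is not compact, the integrand is exponentially large on parts of it, and infinitely many saddles must be summed with unknown weights. We will therefore work with the contour itself. The following rules define the amplitude, with its polynomial polarization factor removed [3, 7, 9].

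**One-loop rules**

1. *Configurations.* Let $\mathcal M$ be the space of points $m=(\tau,z_1,z_2,z_3)$, where $\mathrm{Im}\,\tau>0$, $z_4=0$, and no difference $z_{ij}=z_i-z_j$ lies in $\mathbb Z+\tau\mathbb Z$. Write $z_j=x_j+\tau y_j$ with $x_j,y_j$ real. The group $\Lambda=SL(2,\mathbb Z)\ltimes\mathbb Z^6$ acts on $\mathcal M$. All norms refer to the invariant metric
$$
\frac{|d\tau|^2}{(\mathrm{Im}\,\tau)^2}+\sum_{j=1}^3\frac{|dx_j+\tau\,dy_j|^2}{\mathrm{Im}\,\tau}. \tag{2.1}
$$

2. *Action.* With $G(z)=-\ln|\vartheta_1(z|\tau)/\eta(\tau)|^2+2\pi(\mathrm{Im}\,z)^2/\mathrm{Im}\,\tau$ and $G_{ij}=G(z_{ij})$, put
$$
V=-G_{12}-G_{34}+a(G_{14}+G_{23})+b(G_{13}+G_{24}). \tag{2.2}
$$

3. *Independent left and right movers.* For a pair $(m,m')$, set $T=(\tau-\bar\tau')/2i$ and $Y_{ij}=(z_{ij}-\bar z'_{ij})/2i$. Define $V(m,m')$ by (2.2) with
$$
G_{ij}(m,m')=-\ln\frac{\vartheta_1(z_{ij}|\tau)}{\eta(\tau)}-\overline{\ln\frac{\vartheta_1(z'_{ij}|\tau')}{\eta(\tau')}}+\frac{2\pi Y_{ij}^2}{T}. \tag{2.3}
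$$
The integrand is the form
$$
\Omega=\Big(\frac i2\Big)^4\frac{e^{-sV(m,m')}}{T^5}\,d\tau\wedge d\bar\tau'\wedge\bigwedge_{j=1}^3 dz_j\wedge d\bar z'_j \tag{2.4}
$$
on two copies of the universal cover of $\mathcal M$. It is holomorphic in $(m,\bar m')$ and closed. It is invariant under the simultaneous action of the lifts of $\Lambda$, because this holds on the diagonal.

4. *Contour.* On the contour $\Gamma$, the points $m$ and $m'$ have the same coordinates $(x,y)\in[0,1]^6$. The pair $(\tau,\tau')$ runs over a chain $\mathcal C$ with two parts. In the first, $\tau'=\tau$ lies in the standard fundamental domain, with $\mathrm{Im}\,\tau\le2$. The second is the Lorentzian tail
$$
\tau=\sigma-v+2i,\qquad \tau'=\sigma+v+2i,\qquad |\sigma|\le\tfrac12,\quad v\ge0, \tag{2.5}
$$
on which $T=2+iv$. Branches are continued from $\tau'=\tau$.

5. *Resonances.* The integral $f(\tau,\tau')=\int d^3x\,d^3y\,e^{-sV(m,m')}$ diverges at $z_{12}=0$ and $z_{34}=0$ when $s\ge1$. It is defined by continuation in $s$ from $\mathrm{Re}\,s<0$, with $t,u<0$ held fixed in the exponent $s(G_{12}+G_{34})+t(G_{14}+G_{23})+u(G_{13}+G_{24})$.

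The amplitude is then
$$
A(s,\theta)=\int_\Gamma\Omega=\frac i2\int_{\mathcal C}\frac{d\tau\wedge d\bar\tau'}{T^2}\,f(\tau,\tau'). \tag{2.6}
$$

**Theorem.** *Let $0<\theta<\pi$ and $\varepsilon>0$. The integral over $\mathcal C$ in (2.6) converges absolutely for every real non-integer $s>0$. There is a constant $C$, independent of $s$, such that*
$$
\big|\sin^2(\pi s)\,A(s,\theta)\big|\le C\,e^{-(S(\theta)-\varepsilon)s}. \tag{2.7}
$$
*The constant can be chosen uniformly on compact sets of angles.*

The factor $\sin^2\pi s$ is needed because $A$ has double poles at the positive integers. Letting $s\to n$ shows that the coefficient of the $n$-th double pole, which encodes mass shifts and widths, is $O(e^{-(S-\varepsilon)n})$.

The plan of the proof is as follows. The time direction makes $V$ an indefinite functional, so we freeze the two real periods associated with it and move only the remaining moduli. Section 3 shows that these moves can always raise the real action until it reaches $S$. Section 4 shows that, with the periods frozen, the real action controls the complex integrand. Section 5 combines the two facts.

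Below, $\lesssim$ and $\asymp$ hide constants independent of $s$. We may assume $\varepsilon<S$.

## 3. Area of the world sheet

### 3.1 How small can a conformal sheet be?

In mostly-plus signature, take the null vectors
$$
k_1=\tfrac12(1,1,0,0),\qquad k_2=\tfrac12(1,-1,0,0),
$$
$$
k_3=-\tfrac12(1,-\cos\theta,-\sin\theta,0),\qquad k_4=-\tfrac12(1,\cos\theta,\sin\theta,0).
$$
They sum to zero, and $V=\sum_{i\ne j}k_i\cdot k_j\,G_{ij}$.

**Lemma 1.** *Let $\omega(z)$ be a $\mathbb C^4$-valued elliptic function whose only poles are simple poles at the $z_i$, with residues $k_i$. If $\omega\cdot\omega=0$, then*
$$
\frac1\pi\int\omega\cdot\bar\omega\,d^2z\ \ge\ S(\theta). \tag{3.1}
$$

*Proof.* We use the classical spinor representation of a null curve. The matrix associated with $\omega$ has zero determinant, so
$$
\begin{pmatrix}\omega^0+\omega^3&\omega^1-i\omega^2\\ \omega^1+i\omega^2&\omega^0-\omega^3\end{pmatrix}
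=\varrho\begin{pmatrix}1&g_2\\ g_1&g_1g_2\end{pmatrix},
\qquad \omega\cdot\bar\omega=\tfrac12|\varrho|^2\,|\bar g_1-g_2|^2, \tag{3.2}
$$
with meromorphic $\varrho,g_1,g_2$. The residues give
$$
\mathrm{Res}_{z_i}\varrho=k_i^0,\qquad g_1(z_i)=n_i,\qquad g_2(z_i)=\bar n_i,
$$
where $(n_1,\dots,n_4)=(1,-1,-e^{i\theta},e^{i\theta})$. In particular neither $g_1$ nor $g_2$ is constant.

At each point, some entry of the matrix has order equal to $\mathrm{ord}\,\varrho$ minus the pole orders of both $g_1$ and $g_2$. That order is at least $-1$ at the four punctures and at least $0$ elsewhere. The orders of $\varrho$ sum to zero, so $\deg g_1+\deg g_2\le4$. After reflecting $\omega^2$ if necessary, we may assume $\deg g_1\le2$.

Now sum the differentials $\varrho\,dz$ and $\varrho g_2\,dz$ over the sheets of the map $\mathsf x=g_1(z)$. The sums are meromorphic differentials on the sphere, with simple poles only at the $n_i$ and the same residues as before. They must therefore be $h_0\,d\mathsf x$ and $l_0\,d\mathsf x$, where
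$$
h_0=\sum_i\frac{k_i^0}{\mathsf x-n_i},\qquad l_0=\sum_i\frac{k_i^0\bar n_i}{\mathsf x-n_i}.
$$
The Cauchy–Schwarz inequality on the at most two sheets gives
$$
\int\omega\cdot\bar\omega\,d^2z=\frac12\int d^2\mathsf x\sum_{g_1(z)=\mathsf x}\Big|\frac{\bar{\mathsf x}\varrho-\varrho g_2}{g_1'}\Big|^2\ \ge\ \frac14\int|\bar{\mathsf x}h_0-l_0|^2\,d^2\mathsf x. \tag{3.3}
$$

The last integral belongs to the tree-level sheet $\omega_0=\sum_ik_i/(\mathsf x-n_i)$, the solution of Fairlie and Roberts [12]. By momentum conservation its matrix has rows $(h_0,l_0)$ and $(\mathsf xh_0,\mathsf xl_0)$. Hence $\omega_0\cdot\bar\omega_0=\frac12|\bar{\mathsf x}h_0-l_0|^2$. Green's formula gives
$$
\frac1\pi\int\omega_0\cdot\bar\omega_0\,d^2\mathsf x=-\sum_{i\ne j}k_i\cdot k_j\ln|n_i-n_j|^2=2(\ln4-a\ln4a-b\ln4b)=2S.
$$
Inserting this in (3.3) proves (3.1). ∎

### 3.2 What happens away from the saddle points?

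Define real numbers $\alpha,\beta$ by
$$
w=z_1+z_2-z_3-z_4=\alpha+\tau\beta . \tag{3.4}
$$
We call the level sets of $(\alpha,\beta)$ *leaves*. They fix the periods of the time component of the classical sheet, and are an instance of the foliations by real-normalized differentials studied by Grushevsky and Krichever [13].

A leaf has two kinds of tangent directions.

- One may vary $z_{12}$ and $z_{34}$ at fixed $\tau$ and $w$. The gradient of $V$ in these directions is denoted by $\nabla_\perp V$.
- One may vary $\tau$ at fixed $(x,y)$. We write $D$ for the holomorphic derivative in this direction and $\nabla_hV$ for the gradient, so that $|\nabla_hV|=2\,\mathrm{Im}\,\tau\,|DV|$.

**Lemma 2.** *At every point of $\mathcal M$ where $\nabla_\perp V=0$,*
$$
V+|\nabla_hV|\ \ge\ S(\theta). \tag{3.5}
$$

*Proof.* Put $\omega(z)=-\sum_ik_i\,\partial G(z-z_i)$. Since $\sum_i k_i=0$, this is an elliptic function. It has residues $k_i$, and its mean $\langle\omega\rangle$ over the torus is zero. Because $k_i^2=0$, the function $\phi=\omega\cdot\omega$ has at most simple poles. We need three identities:
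$$
V=\frac1\pi\int\omega\cdot\bar\omega\,d^2z,\qquad \mathrm{Res}_{z_i}\phi=-\frac{\partial V}{\partial z_i},\qquad DV=\frac i{2\pi}\langle\phi\rangle . \tag{3.6}
$$
The first follows from $4\partial\bar\partial G=-4\pi\delta+4\pi/\mathrm{Im}\,\tau$. The second follows by expanding at $z_i$.

For the third, use the Fourier series
$$
G=\sum_{p\ne0}\frac{\mathrm{Im}\,\tau}{\pi|p|^2}\,e_p,\qquad p=j+l\tau,\quad e_p=e^{2\pi i(lx-jy)},\quad j,l\in\mathbb Z.
$$
It gives $\partial G=-\sum e_p/p$ and $DG=\sum e_p/(2\pi ip^2)$ as distributions. Hence, for distinct punctures,
$$
DG_{ij}=\frac i{2\pi}\big\langle\partial G(z-z_i)\,\partial G(z-z_j)\big\rangle .
$$
Summing with the coefficients $k_i\cdot k_j$ gives the third identity.

If $\nabla_\perp V=0$, the residues of $\phi$ satisfy $\mathrm{Res}_{z_1}=\mathrm{Res}_{z_2}$ and $\mathrm{Res}_{z_3}=\mathrm{Res}_{z_4}$. They sum to zero, so they are proportional to $(1,1,-1,-1)$, as are the residues of $\omega^0$. Therefore $\phi=2h\,\omega^0+c$ with constants $h$ and $c=\langle\phi\rangle$.

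The component $\omega^3$ vanishes, and we now make use of that free direction. The elliptic function
$$
\hat\omega=\big(\omega^0+h,\ \omega^1,\ \omega^2,\ \sqrt{h^2-c}\,\big)
$$
has residues $k_i$ and satisfies $\hat\omega\cdot\hat\omega=0$. Lemma 1 and $\langle\omega^0\rangle=0$ give
$$
S\le V+\frac{\mathrm{Im}\,\tau}{\pi}\big(|h^2-c|-|h|^2\big)\le V+\frac{\mathrm{Im}\,\tau}{\pi}|c|=V+|\nabla_hV| .\qquad∎
$$

At a true saddle, (3.5) says only that a real saddle has action at least $S$, which is covered by the classification in [11]. We need the inequality at points that are not saddles. It will prevent a flow from stalling, or escaping to the cusp, below the level $S$.

## 4. Real surfaces to complex contours

### 4.1 Why does the real action control the complex one?

**Lemma 3.** *If $m$ and $m'$ have the same $(\alpha,\beta)$, then*
$$
\mathrm{Re}\,V(m,m')\ \ge\ \tfrac12\big(V(m)+V(m')\big). \tag{4.1}
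$$

*Proof.* The logarithms in (2.3) contribute equally to the two sides. Since $a+b=1$, the remaining part of $V(m,m')$ is
$$
-\frac\pi T\Big[b\,(Y_{12}+Y_{34})^2+a\,(Y_{12}-Y_{34})^2-(Y_{13}+Y_{24})^2\Big]. \tag{4.2}
$$
Each combination in parentheses has the form $Y=(Z-\bar Z')/2i$, with $Z=x+\tau y$ and $Z'=x'+\tau'y'$. We claim that
$$
\mathrm{Re}\,\frac{Y^2}T\le\tfrac12\big(y^2\,\mathrm{Im}\,\tau+y'^2\,\mathrm{Im}\,\tau'\big), \tag{4.3}
$$
with equality if $(x,y)=(x',y')$.

To see this, put $p=-i\tau$ and $q=i\bar\tau'$, both of which have positive real part. For real $\lambda$,
$$
2\lambda Y-\lambda^2T=\tfrac12(y^2p+y'^2q)-\tfrac12p(\lambda-y)^2-\tfrac12q(\lambda-y')^2-i\lambda(x-x').
$$
The real part of this expression is at most the right side of (4.3). Choose $\lambda=\mathrm{Re}\,Y/\mathrm{Re}\,T$, so that $Y-\lambda T=i\gamma$ with $\gamma$ real. Then
$$
Y^2/T=2\lambda Y-\lambda^2T-\gamma^2/T,
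$$
and $\mathrm{Re}(1/T)>0$ gives (4.3). If $(x,y)=(x',y')$, then $Y=yT$ and equality holds.

Apply the inequality to the first two terms of (4.2). The third term has the opposite sign, but for it $Z=w$ and $Z'=w'$, so equality holds by hypothesis. ∎

Let $\delta$ be the hyperbolic distance between $\tau$ and $\tau'$, so that $|T|^2=\mathrm{Im}\,\tau\,\mathrm{Im}\,\tau'\cosh^2(\delta/2)$. For real $s>0$ and points on a common leaf, (2.4) and (4.1) give
$$
\|\Omega(m,m')\|\lesssim\frac{e^{-s(V(m)+V(m'))/2}}{\cosh^5(\delta/2)}. \tag{4.4}
$$
This bound holds on every branch, however far apart the two points are.

### 4.2 A flow that raises the action

Moving a contour by a gradient flow is the standard idea of Picard–Lefschetz theory [15]. Here we use the real action in place of the complex one, and we stay within the leaves. Call a set of values of $\tau$ *bounded* if it is relatively compact modulo $SL(2,\mathbb Z)$.

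**Lemma 4.** *Given $M>0$, there is a smooth, complete, $\Lambda$-invariant vector field $\xi$ on $\mathcal M$, tangent to the leaves, with these properties.*

1. *$dV(\xi)\ge0$ everywhere, and $dV(\xi)=1$ where $-M\le V\le S-\varepsilon$.*
2. *The hyperbolic speed of $\tau$ is at most $4/\varepsilon$.*
3. *The field and its first derivatives are bounded over every bounded set of $\tau$.*

*Proof.* Let $N=\{-M-1\le V\le S-\varepsilon/2\}$. When one pair of punctures collides, or two separate pairs do, $V$ tends to $\pm\infty$. So $N$ can approach the collision set only at points where at least three punctures coincide. We first examine such a point.

Choose representatives in which the coinciding punctures have equal coordinates. Put $\zeta=z_{12}$, $\zeta'=z_{34}$ and
$$
\rho=-\frac{z_{14}z_{23}}{z_{12}z_{34}}=\frac12+\frac{\zeta^2+\zeta'^2-w^2}{4\zeta\zeta'} .
$$
Since $G(z)+\ln|z|^2$ is smooth at $z=0$, we have
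$$
V=V_0(\rho)+V_1,\qquad V_0=-a\ln|\rho|^2-b\ln|1-\rho|^2 ,
$$
where $V_1$ is smooth near the collision point. It vanishes at that point because $a+b=1$.

The only critical point of $V_0$ is $\rho=a$, where $V_0=2S$. On $N$, close to the collision, $\rho$ therefore stays in a compact subset of $\mathbb C\setminus\{0,1,a\}$.

Let $\nu=\min(|\zeta|,|\zeta'|)$, which tends to zero at the collision. By symmetry assume $\nu=|\zeta|$, and put $q=\zeta/\zeta'$. At fixed $w$,
$$
\zeta\,\partial_\zeta\rho=\tfrac q2+\tfrac12-\rho,\qquad \zeta\,\partial_{\zeta'}\rho=\tfrac12+q\big(\tfrac12-\rho\big).
$$
These vanish together only if $\rho=0$ or $\rho=1$. Compactness in $(q,\rho)$ now gives $|\nabla_\perp V|\asymp1/\nu$.

The formula for $\rho$ shows that $|w|\lesssim|\zeta'|$, so every $|z_{ij}|$ is $\lesssim|\zeta'|$. Also $|z_{14}z_{23}|\asymp|z_{13}z_{24}|\asymp|\zeta\zeta'|$. Hence every $|z_{ij}|$ is $\gtrsim\nu$, and the derivatives of $V$ of order $k\ge1$ are $O(\nu^{-k})$. Consequently, on $N$ near the collision,
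$$
\frac{\nabla_\perp V}{|\nabla_\perp V|^2}=O(\nu),\qquad\text{with first derivatives }O(1). \tag{4.5}
$$

It follows that the set $N_0=N\cap\{\nabla_\perp V=0\}$ does not accumulate at any collision. By Lemma 2, $|\nabla_hV|\ge\varepsilon/2$ on $N_0$. Choose a smooth invariant function $0\le\kappa\le1$ which equals $1$ near $N_0$, vanishes near the collision set, and is supported where $|\nabla_hV|>\varepsilon/4$. Choose also a smooth function $0\le\psi\le1$ supported in $(-M-1,S-\varepsilon/2)$ and equal to $1$ on $[-M,S-\varepsilon]$. Set
$$
\xi=\psi(V)\Big[\kappa\,\frac{\nabla_hV}{|\nabla_hV|^2}+(1-\kappa)\frac{\nabla_\perp V}{|\nabla_\perp V|^2}\Big].
$$

Then $dV(\xi)=\psi(V)$, and properties 1 and 2 follow. Property 3 follows from (4.5) and $d\psi(V)=O(1/\nu)$ near the collisions, and from compactness elsewhere.

By property 2, no trajectory reaches the cusp in finite time. Near a collision, $|\xi|$ is at most a constant times the smallest distance between punctures, so no trajectory reaches a collision either. Thus $\xi$ is complete. ∎

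### 4.3 Where do the resonances go?

The flow can be used only where $V$ is bounded below. We must therefore move the contour away from $z_{12}=0$ and $z_{34}=0$, uniformly along the infinite tail. For the left movers we use the regularization of twisted cycles [14], which produces the poles. For the right movers a radial push suffices.

In this subsection $\tau$ and $\tau'$ range over a fixed bounded invariant set containing the values taken on $\mathcal C$. Define
$$
d_{ij}=e^{-G_{ij}/2},\qquad \mu=\big(d_{13}^{-2}+d_{14}^{-2}+d_{23}^{-2}+d_{24}^{-2}\big)^{-1/2}.
$$
The $d_{ij}$ are comparable to the distances between the punctures, and they and $\mu$ have bounded gradients. Fix a small $r>0$. Call $m$ *separated* if $d_{12},d_{34}\ge r'\mu$, where $r'$ is a sufficiently small fixed multiple of $r$.

**Separated points have bounded action from below.** Suppose, for example, that $d_{13}$ is the smallest of the four distances in $\mu$. The triangle inequality gives
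$$
d_{13}\lesssim\min(d_{12},d_{34}),\quad d_{23}\lesssim d_{12},\quad d_{14}\lesssim d_{34},\quad d_{24}\lesssim\max(d_{12},d_{34}).
$$
The other cases are symmetric. Thus at every separated point
$$
d_{14}d_{23}\lesssim d_{12}d_{34},\qquad d_{13}d_{24}\lesssim d_{12}d_{34},\qquad\text{and hence}\quad V\ge-M \tag{4.6}
$$
for a fixed $M$. This is the $M$ we use in Lemma 4.

**Left movers.** Let $\chi$ be a smooth function of $d_{12}/\mu$, equal to $1$ below $r$ and to $0$ above $2r$. On its support, let $\zeta$ be the small representative of $z_{12}$. Let $U_\varphi$ rotate $\zeta$ by the angle $\varphi$ at fixed $\tau,z_1+z_2,z_3,z_4$, and let $J$ be its generator. The rotation preserves the leaves and has bounded derivative. For small $r$ it changes each $d_{ij}$ by a bounded factor.

Consider forms $\Psi$ with the same invariance and monodromy as $\Omega$. They satisfy $U_{2\pi}^*\Psi=e^{-2\pi is}\Psi$. Put
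$$
K\Psi=\frac1{e^{-2\pi is}-1}\int_0^{2\pi}U_\varphi^*\,\iota_J\Psi\,d\varphi .
$$
Cartan's formula gives $dK+Kd=1$. Therefore the operator
$$
R_{12}=1-d\,\chi K-\chi K\,d=(1-\chi)-d\chi\wedge K \tag{4.7}
$$
commutes with $d$, and its image vanishes where $d_{12}<r\mu$. Define $R_{34}$ in the same way and set $R=R_{12}R_{34}$.

We have $|d\chi|\lesssim1/\mu$ and $|J|\lesssim\mu$. Hence $R\Psi(m,m')$ vanishes unless $m$ is separated, and for real $s$
$$
\|R\Psi(m,m')\|\lesssim\frac1{\sin^2\pi s}\,\sup_{m_1}\|\Psi(m_1,m')\| . \tag{4.8}
$$
The supremum is over separated points $m_1$ with the same $\tau$ and $(\alpha,\beta)$ as $m$.

**Right movers.** Let $\Pi_{12}$ be the map
$$
\zeta\mapsto\zeta\,(1+r\chi\mu/d_{12}),
$$
at fixed $\tau,z_1+z_2,z_3,z_4$. Define $\Pi_{34}$ similarly, and let $\Pi$ be the composition of the two maps, acting on $m'$. It preserves $\tau'$ and the leaf. Each displacement is $O(r\mu)$, so the image of $\Pi$ is separated.

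The displacement under $\Pi_{12}$ is $\zeta/|\zeta|$ times a bounded function with bounded gradient. The derivative of $\Pi_{12}$ is therefore a bounded matrix plus a matrix of *rank one* with norm $O(1/d_{12})$. For forms of any degree this gives
$$
\|\Pi^*\Psi(m,m')\|\lesssim\frac{\|\Psi(m,\Pi m')\|}{d'_{12}\,d'_{34}} , \tag{4.9}
$$
where the primes denote distances at $m'$.

**Lemma 5.** *For real non-integer $s>0$ and each $(\tau,\tau')\in\mathcal C$, the regularized integral of $\Omega$ over $(x,y)$ equals the ordinary integral of $R\Pi^*\Omega$.*

*Proof.* The operators and their homotopies preserve $\tau$ and $\tau'$, and $\Omega$ contains the factor $d\tau\wedge d\bar\tau'$. So we may work on the six-torus at fixed $(\tau,\tau')$. The collision set in this torus has real codimension two. Stokes' theorem therefore holds for forms that are smooth off this set and bounded together with their differentials. Indeed, a cutoff at distance $\epsilon$ from the set has gradient $O(1/\epsilon)$ on a region of volume $O(\epsilon^2)$.

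Fix $t,u<0$ and take non-integer $s$ with $\mathrm{Re}\,s<0$. Then $\Omega$ is bounded, and (4.7) expresses $\Omega-R\Omega$ as the differential of a bounded form. Thus $\int\Omega=\int R\Omega$.

On the support of $R\Omega$ the point $m$ is separated. At fixed $(\tau,\tau')$ the distances $d_{ij}$ and $d'_{ij}$ are comparable, so $m'$ is also separated, with a constant depending on $(\tau,\tau')$. By (4.6), the factor of $\Omega$ belonging to either point is bounded by a constant times $(d_{12}d_{34})^{-\mathrm{Re}\,s-t-u}$, with the distances taken at that point. Hence $\int R\Omega$ is meromorphic for $\mathrm{Re}\,s<-t-u$ and continuous up to the physical value $s=-t-u$. It is the continuation required by rule 5.

Finally, straight radial motion joins the identity to $\Pi$. This gives $\Pi^*\Omega-\Omega=dB$, and so $R\Pi^*\Omega-R\Omega=d(RB)$. On the support of these forms, $m'$ remains separated during the motion, again with a constant depending on $(\tau,\tau')$. The forms are therefore bounded, and Stokes' theorem completes the proof. ∎

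## 5. Softness at one loop

We can now prove the theorem. Let $\Phi_\lambda$ be the flow of $\xi$, acting on both $m$ and $m'$, and put $\Phi=\Phi_{M+S}$. Since $\Omega$ is closed,
$$
\Phi^*\Omega-\Omega=dB_\Phi,\qquad B_\Phi=\int_0^{M+S}\Phi_\lambda^*\,\iota_\xi\Omega\,d\lambda .
$$
These forms have the same invariance and monodromy as $\Omega$. Applying $R\Pi^*$ gives
$$
R\Pi^*\Phi^*\Omega-R\Pi^*\Omega=d\big(R\Pi^*B_\Phi\big). \tag{5.1}
$$

**Size of the forms.** The two points of a pair on $\Gamma$ lie on one leaf. The rotations, the push and the flow all preserve this property, so (4.4) applies wherever $\Omega$ is evaluated.

After the rotations and the push, both points are separated and have $V\ge-M$. The flow never lowers $V$, and at time $M+S$ both points have $V\ge S-\varepsilon$.

During the flow, $\tau$ and $\tau'$ each move a hyperbolic distance at most $4(M+S)/\varepsilon$. They remain in a bounded set, so the derivative of $\Phi_\lambda$ is bounded, by Lemma 4 and Gronwall's inequality. Moreover $\cosh(\delta/2)$, which equals $\frac12\sqrt{4+v^2}$ on the tail, changes by a bounded factor.

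Set $v=0$ on the first part of $\mathcal C$. Combining (4.4), (4.8) and (4.9), we obtain on all of $\Gamma$
$$
\|R\Pi^*\Phi^*\Omega\|\lesssim\frac{e^{-s(S-\varepsilon)}}{\sin^2\pi s}\,\frac{(1+v)^{-5}}{d'_{12}d'_{34}} . \tag{5.2}
$$
The forms $R\Pi^*\Omega$ and $R\Pi^*B_\Phi$ obey the same estimate with $e^{sM}$ in place of $e^{-s(S-\varepsilon)}$.

**Size of the contour.** On the tail, the metric induced on each plane $(x_j,y_j)$ is
$$
(dx_j+\sigma\,dy_j)^2+(4+v^2)\,dy_j^2 .
$$
The vectors $\partial_\sigma$ and $\partial_v$ have bounded length. The volume element of $\Gamma$ is therefore $O((1+v)^3)$ times the coordinate volume, and the same holds on a slice of constant $v$.

The differences $z'_{12}$ and $z'_{34}$ are independent and uniformly distributed on the torus. The function $1/d$ is integrable in two dimensions, and its mean is modular invariant. Hence
$$
\int\frac{d^3x\,d^3y}{d'_{12}d'_{34}}\lesssim1
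$$
uniformly on $\mathcal C$. After integration over $(x,y)$, each of our forms is thus $O((1+v)^{-2})$. With Lemma 5, this proves the absolute convergence of (2.6) and gives $A=\int_\Gamma R\Pi^*\Omega$.

**Stokes' theorem.** Integrate (5.1) over the part $v\le v_0$ of $\Gamma$. There the forms are bounded, because $m'$ is separated on their support with a constant depending on $v_0$. The collision set contributes nothing, as in Lemma 5. The two parts of $\mathcal C$ join along $v=0$, and their other edges cancel in pairs by modular invariance. The only remaining boundary is $v=v_0$, whose contribution is $O(v_0^{-2})$ at fixed $s$. Letting $v_0\to\infty$, we find
$$
A(s,\theta)=\int_\Gamma R\Pi^*\Phi^*\Omega .
$$
The estimate (5.2) now gives
$$
|A(s,\theta)|\lesssim\frac{e^{-s(S-\varepsilon)}}{\sin^2\pi s}\Big(1+\int_0^\infty\frac{dv}{(1+v)^2}\Big),
$$
which is (2.7).

The vector field, the cutoffs and all implied constants were chosen independently of $s$. To obtain uniformity in the angle, treat $\theta$ as an additional compact parameter in Lemma 4. ∎

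## 6. Future of the problem

The theorem shows that the sum over all intermediate strings at one loop, together with its dispersive real part, is at least as soft as Gross and Mende predicted, up to an arbitrarily small loss in the exponent. Three questions remain.

1. **The lower bound and the prefactor.** Lemma 2 is saturated by the Gross–Mende saddle, so our flow cannot be continued past $S$. The numerical results of [9, 10] indicate that $S$ is the true exponent, with a prefactor $s^{-4}$. We have proved only the upper bound. The multiplicities conjectured in [10] remain open.

2. **Higher genus.** The foliation by time-like periods exists at every genus, and it is natural to try the same deformation there. This would require control of the superstring measure along the Lorentzian tails, which we have used only at genus one.

3. **The space-time uncertainty relation.** By (3.6), $sV$ is the Polyakov action of the real sheet $\frac{\alpha'}2\sqrt s\sum_ik_iG(z-z_i)$. For a conformal sheet this is its space-time area in units of $2\pi\alpha'$. At one loop, our argument turns a lower bound on that area into a bound on an S-matrix element, which is the mechanism suggested in [1, 2]. It does not supply the nonperturbative definition of $\Delta T$ and $\Delta X$ called for in [1].
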